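\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rlim}{\varinjlim}
\newcommand{\llim}{\varprojlim}
\newcommand{\T}{\msf{T}}
\newcommand{\D}{\msf{D}}
\newcommand{\A}{\msf{A}}
\newcommand{\Zg}{\msf{Zg}}
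\newcommand{\Pinj}{\msf{Pinj}}
\newcommand{\fun}{\msf{fun}}
\newcommand{\GF}{\msf{GFlat}(R)}
\newcommand{\Fl}{\msf{Flat}(R)}
\newcommand{\FC}{\msf{FlatCot}(R)}
\newcommand{\GC}{\msf{GCot}(R)}
\newcommand{\gfc}{\msf{GFlatCot}(R)}
\newcommand{\stgf}{\underline{\smash{\msf{GFlatCot}}}(R)}

\title{Purity for Gorenstein flat cotorsion modules over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over any ring, the Ziegler spectrum of the Gorenstein flat modules consists of a closed copy of the spectrum of the flat modules and an open copy of the spectrum of the stable category of Gorenstein flat cotorsion modules. This removes all hypotheses from a decomposition due to Bird. Purity is defined inside each category, in a way that recovers the usual spectra of definable and of compactly generated categories. The pure triangles of the stable category correspond to the pure exact sequences of modules if the ring is left coherent or countable, but not over a certain right coherent ring of cardinality $\aleph_1$.

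When the Gorenstein flat modules are closed under products, we prove that the stable category is compactly generated and determine when the decomposition is a topological coproduct. For a commutative Gorenstein ring, this happens exactly when the ring is a product of a regular and an Artinian ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to study the singularities of a ring $R$ is to discard the modules that are homologically trivial and examine what remains. For finitely generated modules over a Gorenstein ring, this produces Buchweitz's stable category of maximal Cohen--Macaulay modules \cite{Buc}. For arbitrary modules, it produces the stable category $\stgf$ of modules that are both Gorenstein flat and cotorsion. This triangulated category was constructed by Gillespie \cite{Gil} for coherent rings and by \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} for all rings; see also \cite{CET}.

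Large categories of this kind are often approached through their indecomposable pure injective objects, which are the points of the Ziegler spectrum. Since $\stgf$ arises from the category $\GF$ of Gorenstein flat modules by discarding the flat ones, its spectrum ought to arise from that of $\GF$ by discarding the flat points. The model for such a statement is the stable category of a quasi-Frobenius ring, whose purity was described by Krause \cite{KrS} and, for group algebras, by Benson and Gnacadja \cite{BG}. Nakamura \cite{Nak} has studied the pure injective objects of the stable category of a Gorenstein order.

The closest result to ours is due to Bird \cite[Proposition 3.10 and Theorem 3.13]{Bird}. He assumes that $R$ is coherent and cotorsion over itself, that $\GF$ is closed under products and is the closure under direct limits of the finitely presented Gorenstein projective modules, and that the latter are compact in $\stgf$. He concludes that $\stgf$ is compactly generated, that its pure triangles correspond to pure exact sequences of modules, and that $\Zg(\GF)$ decomposes into $\Zg(\stgf)$ and $\Zg(\Fl)$.

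These assumptions exclude every commutative Noetherian local ring that is not complete, and also some finite dimensional algebras \cite{BK}. Even closure under products is a real restriction: Dai and Hu \cite{DH} recently showed that it can fail over a commutative coherent ring. The analogous property of Gorenstein injective modules can fail over a commutative Noetherian ring \cite{HLZ}. Without products, $\GF$ is not a definable category and the usual definition of its spectrum does not apply.

We therefore use a definition that refers only to the additive category at hand; see \ref{pinjdef} and \ref{zgdef}. For definable categories of modules and for compactly generated triangulated categories, it gives the usual space. Our main result is that the decomposition then needs no hypothesis at all.

\begin{thm*}[\ref{main}]
Let $R$ be any ring. The pure injective objects of $\GF$ are the cotorsion Gorenstein flat modules that are pure injective in $\stgf$. The space $\Zg(\Fl)$ is a closed subspace of $\Zg(\GF)$, and passing to the stable category gives a homeomorphism
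\[
\Zg(\GF)\setminus\Zg(\Fl)\simeq\Zg(\stgf).
\]
\end{thm*}

The key step is a transfinite argument of Jensen and Lenzing \cite[Theorem 7.1]{JL}, which we carry out with Gorenstein flat covers in place of the missing products.

One may ask whether purity could have been taken from the category of all modules instead. Section \ref{triangles} gives the answer. Pure triangles are understood in the sense of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SaSt}, which does not require compact generation.

\begin{thm*}[\ref{countable}, \ref{counterexample}]
Suppose that $R$ is left $\aleph_0$-coherent, for instance left coherent or countable, or that $\GF$ is closed under products. Then a short exact sequence of Gorenstein flat modules is pure exact if and only if its triangle in $\stgf$ is pure. Moreover, the pure injective objects of $\stgf$ are the summands, in that category, of pure injective modules. Both conclusions fail over a right coherent ring of cardinality $\aleph_1$.
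\end{thm*}

Section \ref{definable} treats the rings for which $\GF$ is definable. Here we obtain compact generation, which was known for Noetherian rings with a dualising complex \cite{IK}, and so all three spectra are the usual ones. We also describe how the two pieces are attached.

\begin{thm*}[\ref{compact}, \ref{gluing}]
Suppose that $\GF$ is closed under products. Then $\stgf$ is compactly generated. The space $\Zg(\GF)$ is the topological coproduct of $\Zg(\stgf)$ and $\Zg(\Fl)$ if and only if $R$ has a finite filtration by finitely generated right ideals such that every Gorenstein flat module is flat relative to each factor.
\end{thm*}

The condition holds for every Artin algebra. In Section \ref{commutative} we show that it fails for every singular commutative Gorenstein local ring of positive dimension. The symbol $\coprod$ in \cite[Theorem 3.13]{Bird} must therefore be read as a decomposition into an open and a closed subspace, which is what the proof there provides. We make no claim about compact generation, or about the attachment of the two pieces, when $\GF$ is not closed under products.

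\section{Preliminaries}

Modules are left modules unless stated otherwise, and direct systems are indexed by directed posets.

\subsection{Gorenstein flat modules and the stable category}

\begin{chunk}\label{gflat}
An acyclic complex of flat modules is \emph{$\msf{F}$-totally acyclic} if it stays acyclic on tensoring with any injective right module. Its cycles are the \emph{Gorenstein flat} modules, and they are called \emph{PGF} if the terms can be taken projective. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for all flat $F$. We write $\FC$ and $\gfc$ for the cotorsion modules in $\Fl$ and $\GF$.

The following holds over any ring \cite[\S4, especially Theorem 4.9 and Corollary 4.12]{SS}. There are complete hereditary cotorsion pairs $(\GF,\GC)$ and $(\msf{PGF}(R),\mc{W})$, each generated by a set. The class $\mc{W}$ is thick, $\GC$ consists of the cotorsion modules in $\mc{W}$, and $\GF\cap\mc{W}=\Fl$. In particular $\GF\cap\GC=\FC$. The class $\GF$ is closed under direct limits. Hence every module $N$ has a Gorenstein flat cover $QN\to N$, which is surjective with kernel in $\GC$. Flat covers and cotorsion envelopes also exist \cite{EJ}.

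An \emph{inflation} is a monomorphism in $\GF$ with cokernel in $\GF$. Maps to flat cotorsion modules extend along inflations, and every Gorenstein flat module has an inflation into a flat cotorsion module.
\end{chunk}

\begin{chunk}\label{stable}
There are two abelian model structures on modules with trivial objects $\mc{W}$ \cite[\S4]{SS}. In the first, the cofibrant objects are the Gorenstein flat modules and the fibrant objects are the cotorsion modules. In the second, the cofibrant objects are the PGF modules and all objects are fibrant. Their common homotopy category is
\[
\T:=\stgf,
\]
which is thus also the category of PGF modules modulo projectives. We regard every module as an object of $\T$, so that $QN\cong N$ in $\T$. The following are general properties of such model structures \cite{GilB}.
\begin{enumerate}
\item[(T1)] Short exact sequences give triangles, and up to isomorphism every triangle comes from one in $\gfc$. A Gorenstein flat module is zero in $\T$ if and only if it is flat.
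\item[(T2)] If $Z$ is Gorenstein flat and $E$ is cotorsion, then $\T(Z,E)$ is $\Hom_R(Z,E)$ modulo the maps that factor through $\FC$, and $\T(Z,\Sigma E)\cong\Ext^1_R(Z,E)$.
\item[(T3)] Direct sums of Gorenstein flat modules are coproducts in $\T$. Direct products of cotorsion modules are products in $\T$.
\end{enumerate}
\end{chunk}

\subsection{Purity in additive categories}

\begin{chunk}\label{pinjdef}
Let $\A$ be an additive category. Families of maps $\lambda_i\colon E\to P$ and $\pi_i\colon P\to E$, for $i\in I$, are \emph{biorthogonal} if $\pi_i\lambda_j=\delta_{ij}$. We call $E$ \emph{pure injective in $\A$} if for all such families there is a map $\sigma\colon P\to E$ with $\sigma\lambda_i=1$ for every $i$. These objects form the full subcategory $\Pinj(\A)$.

If $\A$ has products, it suffices to test $P=E^I$, and we recover the definition used in \cite{SaSt,Bird}. By \cite[Theorem 7.1]{JL}, it gives the usual notion for modules. The phrase \emph{pure injective module} will always have this usual meaning.
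\end{chunk}

\begin{chunk}\label{zgdef}
A \emph{weak product} or \emph{weak colimit} in $\Pinj(\A)$ is a cone or cocone with the existence part, but not necessarily the uniqueness part, of the universal property. A class $\mc{E}\subseteq\Pinj(\A)$ is \emph{closed} if it is closed under summands and
\begin{enumerate}
\item every family in $\mc{E}$ has a weak product in $\Pinj(\A)$ that lies in $\mc{E}$;
\item every direct system in $\mc{E}$ has a weak colimit in $\Pinj(\A)$ that lies in $\mc{E}$.
\end{enumerate}
The \emph{Ziegler spectrum} $\Zg(\A)$ has as its points the isomorphism classes of indecomposable objects of $\Pinj(\A)$. It carries the coarsest topology in which the points of each closed class form a closed set. In all the cases below, the points do form a set. For related closure conditions in finitely accessible categories without products, see \cite{Sau}.
\end{chunk}

\begin{lem}\label{finitetype}
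Suppose $\Pinj(\A)$ is equivalent to the category of injective objects of a Grothendieck category $\mc{P}$. Let $\mc{E}\subseteq\Pinj(\A)$ be closed under summands and products, and let $\mc{F}\subseteq\mc{P}$ consist of the subobjects of objects of $\mc{E}$. The following are equivalent:
\begin{enumerate}
\item $\mc{E}$ is closed;
\item for each ordinal $\kappa>0$ and each family $(E_\beta)_{\beta<\kappa}$ in $\mc{E}$, the system of projections $(\prod_{\alpha\le\beta<\kappa}E_\beta)_{\alpha<\kappa}$ has a weak colimit in $\mc{E}$;
\item $\mc{F}$ is closed under direct limits.
\end{enumerate}
\end{lem}

\begin{proof}
A cocone with injective vertex $E$ is a weak colimit exactly when the direct limit in $\mc{P}$ maps monomorphically to $E$. So a direct system in $\mc{E}$ has a weak colimit in $\mc{E}$ if and only if its direct limit lies in $\mc{F}$. This gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear.

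Assume (2), and let $(N_\alpha)_{\alpha<\kappa}$ be a well-ordered direct system with $N_\alpha\subseteq E_\alpha\in\mc{E}$. The maps $N_\alpha\to\prod_{\beta\ge\alpha}E_\beta$ form a monomorphism of direct systems, so $\rlim N_\alpha\in\mc{F}$. Closure under well-ordered direct limits implies (3), by \cite[Lemma 1.6 and Corollary 1.7]{AR}.
\end{proof}

\begin{chunk}\label{classical}
Suppose $\A$ is a definable category of modules, that is, one closed under products, direct limits and pure submodules, or a compactly generated triangulated category. Then such a $\mc{P}$ exists and is locally coherent. The usual Ziegler closed sets are the sets of points lying in a hereditary torsion-free class of $\mc{P}$ that is closed under direct limits \cite{Her,KrL,KrC,Pre}. As a product is a summand of any weak product, Lemma \ref{finitetype} shows that $\Zg(\A)$ is the usual Ziegler spectrum in both cases.
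\end{chunk}

\begin{chunk}\label{saorin}
The category $\T$ is algebraic, and it is well generated by \cite[Theorem 12.21]{GilB}. By \cite{Por} it is therefore standard well generated. For such categories, \cite[\S\S6--7]{SaSt} provides a Grothendieck category $\mc{P}$ and a universal coproduct-preserving homological functor $h\colon\T\to\mc{P}$. This functor identifies $\Pinj(\T)$ with the injective objects of $\mc{P}$, and $\T(X,E)\cong\mc{P}(hX,hE)$ for $E\in\Pinj(\T)$. Thus Lemma \ref{finitetype} applies to $\T$.

A triangle $X\to Y\to Z\to\Sigma X$ is \emph{pure} if $h$ takes it to a short exact sequence. Equivalently, every map from $X$ to a pure injective object extends to $Y$. For compactly generated categories this is the notion of \cite{KrS}.
\end{chunk}

\section{Purity in the stable category over an arbitrary ring}

In this section $R$ is any ring.

\subsection{Pure injective objects}

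The following lemma is the version of the Jensen--Lenzing argument that we need.

\begin{lem}\label{extension}
Let $\A$ be $\Fl$ or $\GF$, and let $E\in\Pinj(\A)$. If $L\in\A$ and $N\subseteq L$ is a directed union of direct summands of $L$, then every map $g\colon N\to E$ extends to $L$.
\end{lem}

\begin{proof}
We use induction on the cardinality $\kappa$ of the directed set, the finite case being trivial. If $\kappa$ is infinite, write the set as the union of a continuous chain of smaller directed subsets \cite[Lemma 1.6]{AR}. This gives a continuous chain $(N_\alpha)_{\alpha\le\kappa}$ of submodules with $N_0=0$ and $N_\kappa=N$. By induction, maps $N_\alpha\to E$ extend to $L$ for $\alpha<\kappa$. Each $L/N_\alpha$ is a direct limit of summands of $L$, so it lies in $\A$.

Let $p\colon P\to E^\kappa$ be the $\A$-cover, with components $\pi_\beta$. Lift the canonical embeddings to maps $\lambda_\beta\colon E\to P$. These families are biorthogonal, so there is $\sigma\colon P\to E$ with $\sigma\lambda_\beta=1$ for all $\beta$. We construct maps $u_\alpha\colon L\to P$ for $\alpha\le\kappa$, and maps $d_\beta\colon L\to E$ vanishing on $N_\beta$ for $\beta<\kappa$, such that
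\begin{enumerate}
\item $\sigma u_\alpha=g$ on $N_\alpha$;
\item $u_\alpha=u_\beta$ on $N_\beta$ for $\beta<\alpha$;
\item $\pi_\beta u_\alpha=d_\beta$ for $\beta<\alpha$, and $\pi_\beta u_\alpha=0$ for $\beta\ge\alpha$.
\end{enumerate}
Put $u_0=0$. Given $u_\alpha$, let $d_\alpha$ extend the restriction of $g-\sigma u_\alpha$ to $N_{\alpha+1}$. It vanishes on $N_\alpha$ by (1), and $u_{\alpha+1}=u_\alpha+\lambda_\alpha d_\alpha$ has the required properties.

Let $\alpha$ be a limit ordinal. By (2), the restrictions $u_\beta|_{N_\beta}$ glue to a map $v\colon N_\alpha\to P$. Let $w\colon L\to E^\kappa$ have components $d_\beta$ for $\beta<\alpha$, and zero otherwise. Since $d_\gamma$ vanishes on $N_\beta$ for $\gamma\ge\beta$, condition (3) gives $pv=w|_{N_\alpha}$. Now $p$ is surjective and $\Ext^1_R(L/N_\alpha,\ker p)=0$. So there is $u_\alpha\colon L\to P$ that extends $v$ and lifts $w$, and it satisfies (1)--(3).

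The map $\sigma u_\kappa$ extends $g$.
\end{proof}

\begin{chunk}\label{presentation}
A direct system $(X_i,\varphi_{ji})$ with limit $X$ gives an exact sequence
\[
0\to N\to\textstyle\bigoplus_iX_i\to X\to0.
\]
For a finite set $s$ of indices with greatest element $m$, let $N_s$ be generated by the elements $x-\varphi_{mi}(x)$ with $i\in s$ and $x\in X_i$. Then $N_s\cong\bigoplus_{i\in s\setminus\{m\}}X_i$ is a summand of $\bigoplus_iX_i$, and $N$ is the directed union of the $N_s$.
\end{chunk}

\begin{cor}\label{extlimit}
Let $\A$ be $\Fl$ or $\GF$, and let $E\in\Pinj(\A)$. For every direct system in $\A$, the map $\Ext^1_R(\rlim X_i,E)\to\prod_i\Ext^1_R(X_i,E)$ is injective. In particular, $E$ is cotorsion.
\end{cor}

\begin{proof}
Apply $\Hom_R(-,E)$ to the sequence in \ref{presentation} and use Lemma \ref{extension}. For the last claim, write a flat module as a direct limit of free modules.
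\end{proof}

The next result extends \cite[Proposition 1.16]{KrS} and \cite[Lemma 3.2]{Bird}.

\begin{prop}\label{pinj}
A Gorenstein flat module $E$ is pure injective in $\GF$ if and only if it is cotorsion and pure injective in $\T$. Moreover, $\Pinj(\Fl)=\FC$.
\end{prop}

\begin{proof}
Suppose $E\in\Pinj(\GF)$. It is cotorsion by Corollary \ref{extlimit}. Take biorthogonal families in $\T$, represented by module maps $\lambda_i\colon E\to P$ and $\pi_i\colon P\to E$ with $P\in\gfc$. Let $\lambda\colon E^{(I)}\to P$ be the induced map. Let $u\colon E^{(I)}\to C$ be an inflation with $C\in\FC$, and let $u_i$ be its restriction to the $i$th summand.

By (T3), the difference between $\pi_j\lambda$ and the $j$th projection is zero in $\T$. By (T2), it equals $t_ju$ for some $t_j\colon C\to E$. The module maps
\[
(\lambda_i,u_i)\colon E\to P\oplus C,\qquad(\pi_j,-t_j)\colon P\oplus C\to E
\]
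are then biorthogonal. As $C$ is zero in $\T$, the resulting map $P\oplus C\to E$ restricts to the required $\sigma$ on $P$.

Conversely, suppose $E$ is cotorsion and pure injective in $\T$, and take biorthogonal families in $\GF$. The map $\lambda\colon E^{(I)}\to P$ is injective, and its image is a directed union of summands, so it is an inflation. By (T2) and (T3), there is a module map $\sigma\colon P\to E$ such that $\sigma\lambda$ differs from the summation map by a map factoring through $\FC$. This difference extends along $\lambda$. Subtracting the extension from $\sigma$ gives the map we need.

In particular, flat cotorsion modules are pure injective in $\GF$, and hence in $\Fl$. The reverse inclusion is Corollary \ref{extlimit}.
\end{proof}

The description of $\Pinj(\Fl)$ agrees with the known purity theory of flat modules \cite{GH}.

\begin{lem}\label{continuity}
If $E\in\Pinj(\T)$ and $(X_i)$ is a direct system in $\GF$ with limit $X$, then $\T(X,E)\to\llim\T(X_i,E)$ is bijective.
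\end{lem}

\begin{proof}
Write $E\cong\Sigma E'$ with $E'\in\gfc$. Then $E'\in\Pinj(\GF)$ by Proposition \ref{pinj}, so injectivity follows from (T2) and Corollary \ref{extlimit}.

By (T3), a compatible family gives a map $f\colon\bigoplus X_i\to E$ in $\T$ that vanishes on each $N_s$ of \ref{presentation}. The injectivity just proved, applied to $N=\rlim N_s$, shows that $f$ vanishes on $N$. By (T1), it factors through $X$.
\end{proof}

\subsection{The Ziegler spectrum}

Call $X\in\gfc$ \emph{reduced} if all its endomorphisms that vanish in $\T$ lie in the Jacobson radical of $\mathrm{End}_R(X)$.

\begin{lem}\label{reduced}
Every object of $\T$ is isomorphic to a reduced module. If $X$ is reduced and $Y\in\gfc$, then every split monomorphism $X\to Y$ in $\T$ is represented by a split monomorphism of modules. The non-flat indecomposable modules in $\gfc$ are reduced, and their isomorphism classes correspond bijectively to those of the indecomposable objects of $\T$.
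\end{lem}

\begin{proof}
Let $p\colon F\to X'$ be the flat cover of $X'\in\gfc$, with kernel $\iota\colon X\to F$. Then $X\in\gfc$ represents $\Sigma^{-1}X'$, and $\iota$ is an inflation. So an endomorphism of $X$ that vanishes in $\T$ has the form $t\iota$. Since $p(1-\iota t)=p$, the map $1-\iota t$ is invertible, and hence so is $1-t\iota$. These endomorphisms form an ideal, so $X$ is reduced. This proves the first claim. The second holds because an endomorphism of a reduced module that equals $1$ in $\T$ is invertible.

Let $Y\in\gfc$ be indecomposable and not flat. By the first two claims, any split monomorphism into $Y$ from a non-zero object of $\T$ is represented by an isomorphism from a reduced module. So $Y$ is reduced, is indecomposable in $\T$, and is determined by its isomorphism class in $\T$. Conversely, a reduced module has no non-zero flat summand. It is therefore indecomposable if it is so in $\T$.
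\end{proof}

\begin{thm}\label{main}
Let $R$ be any ring.
\begin{enumerate}
\item The pure injective objects of $\GF$ are the modules in $\gfc$ that are pure injective in $\T$.
\item A short exact sequence in $\GF$ gives a pure triangle if and only if $\Hom_R(-,E)$ leaves it exact for every $E\in\Pinj(\GF)$.
\item The space $\Zg(\Fl)$ is a closed subspace of $\Zg(\GF)$, and the functor $\GF\to\T$ induces a homeomorphism
\[
\Zg(\GF)\setminus\Zg(\Fl)\simeq\Zg(\T).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{pinj}. For (2), a module map to $E$ extends along an inflation if and only if it extends in $\T$. This is because the error factors through $\FC$, and so itself extends.

We prove (3). By (1) and Lemma \ref{reduced}, the non-flat points of $\Zg(\GF)$ correspond bijectively to the points of $\Zg(\T)$, which form a set by \ref{saorin}. The flat points form a set too. Indeed, each is the cotorsion envelope of any non-zero pure submodule, and there is one of cardinality at most $|R|+\aleph_0$. It remains to compare closed classes.

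\emph{The flat points.} A product of flat cotorsion modules $F_i$ lies in $\GC$, so $Q(\prod F_i)$ is flat cotorsion. It is a weak product in both $\Pinj(\Fl)$ and $\Pinj(\GF)$. Being a cover, it is a summand of any other weak product. If the $F_i$ form a direct system, the cotorsion envelope of $\rlim F_i$ is flat. It is a weak colimit in both categories, since their objects are cotorsion, and it is a summand of any other.

Hence $\FC$ is a closed class for $\GF$. Moreover, the closed classes for $\Fl$ are exactly the intersections of $\FC$ with the closed classes for $\GF$. So $\Zg(\Fl)$ is a closed subspace.

\emph{Preimages of closed classes.} Let $\mc{E}'$ be a closed class for $\T$, and let $\mc{E}$ consist of the modules in $\gfc$ that lie in $\mc{E}'$. It is closed under summands. For a family $(E_i)$ in $\mc{E}$, the module $Q(\prod E_i)$ is a weak product. It is cotorsion and is the product in $\T$, so it lies in $\mc{E}$.

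Let $(E_i)$ be a direct system in $\mc{E}$ with limit $X$, and let $E\in\mc{E}$ be a weak colimit of this system in $\Pinj(\T)$. By Lemma \ref{continuity} and (T2), the cocone comes from a module map $u\colon X\to E$. Choose an inflation $v\colon X\to C$ with $C\in\FC$. Let $g\colon X\to E''$ be any map with $E''\in\Pinj(\GF)$. There is $g'\colon E\to E''$ such that $g-g'u$ vanishes in $\T$ on every $E_i$. By Lemma \ref{continuity}, $g-g'u$ is zero in $\T$, so it factors through $v$. Thus $E\oplus C\in\mc{E}$ is a weak colimit, and $\mc{E}$ is closed.

\emph{Images of closed classes.} Let $\mc{E}$ be a closed class for $\GF$, with essential image $\mc{E}'$ in $\T$. By Lemma \ref{reduced}, $\mc{E}'$ is closed under summands, and a non-flat point lies in $\mc{E}$ if and only if it lies in $\mc{E}'$. For $E_i\in\mc{E}$, the module $Q(\prod E_i)$ lies in $\Pinj(\GF)$ and is a summand of every weak product. So it lies in $\mc{E}$, and $\mc{E}'$ is closed under products.

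We check condition (2) of Lemma \ref{finitetype}. Given $(E_\beta)_{\beta<\kappa}$ in $\mc{E}$, put $P_\alpha=Q(\prod_{\beta\ge\alpha}E_\beta)\in\mc{E}$. We lift the projections to a direct system $(P_\alpha)$ of modules by recursion. Suppose it has been constructed below $\alpha$. Then $\rlim_{\gamma<\alpha}P_\gamma$ is Gorenstein flat, so its map to $\prod_{\beta\ge\alpha}E_\beta$ lifts to $P_\alpha$. This supplies the next transition maps.

The system $(P_\alpha)$ has a weak colimit $E\in\mc{E}$. By Lemma \ref{continuity} and (T2), any cocone in $\T$ from this system to a pure injective object comes from a module map out of $\rlim P_\alpha$. It therefore factors through $E$. So $E$ is also a weak colimit in $\Pinj(\T)$, and $\mc{E}'$ is closed.

The closed classes for $\GF$ and for $\T$ thus cut out the same sets of non-flat points, and the two topologies agree.
\end{proof}

\section{Pure triangles and pure exact sequences}\label{triangles}

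\subsection{Rings over which the two notions agree}

A ring is \emph{left $\aleph_0$-coherent} if its finitely generated left ideals are countably presented. Over such a ring, every PGF module is filtered by countably presented PGF modules \cite[Theorem 4.9]{SS}. By Hill's lemma \cite[Theorem 7.10]{GT}, it is then a directed union of countably presented PGF submodules.

We also recall that $\GF$ is closed under products if and only if it is definable, and that $R$ is then right coherent \cite[Proposition 4.13]{SS}.

\begin{thm}\label{countable}
Suppose that $R$ is left $\aleph_0$-coherent or that $\GF$ is closed under products.
\begin{enumerate}
\item A short exact sequence in $\GF$ is pure exact if and only if its triangle is pure.
\item The pure injective objects of $\T$ are the summands in $\T$ of pure injective modules.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that every pure extension $\eta\in\Ext^1_R(Z,E)$ with $Z\in\GF$ and $E\in\Pinj(\GF)$ is zero. If $\GF$ is closed under products, then $E$ is a pure injective module and this is clear.

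Suppose $R$ is left $\aleph_0$-coherent. Pullbacks of pure extensions are pure. A special PGF precover of $Z$ is an isomorphism in $\T$, so by (T2) we may assume that $Z$ is PGF. By Corollary \ref{extlimit}, we may further assume that $Z$ is countably presented. Write $Z$ as the limit of a sequence $(Z_n,\varphi_{nm})$ of finitely presented modules, and consider the telescope sequence
\[
0\to\textstyle\bigoplus Z_n\xrightarrow{1-\mathrm{shift}}\bigoplus Z_n\to Z\to0.
\]
Since $\eta$ is pure, it is the pushout of this sequence along some map $(g_n)\colon\bigoplus Z_n\to E$. Let $0\to E^{(\omega)}\to P\to Z\to0$ be the pushout along $\bigoplus g_n$. Then $P\in\GF$, and $\eta$ is the pushout of this last sequence along the summation map.

The $n$th projection $\bigoplus Z_m\to Z_n$ extends along $1-\mathrm{shift}$: take the map with components $\varphi_{nm}$ for $m\le n$ and zero for $m>n$. Hence the projections $E^{(\omega)}\to E$ extend to $P$. These extensions are biorthogonal to the embeddings. So the summation map extends to $P$, and $\eta=0$.

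Pushouts of pure extensions are pure, so Theorem \ref{main}(2) now shows that pure exact sequences give pure triangles.

Let $N$ be a pure injective module. It is cotorsion, so it is pure injective in $\T$ by (T3), and $QN\in\Pinj(\GF)$. Any $X\in\GF$ is a pure submodule of such an $N$, and the embedding lifts to a pure monomorphism $u\colon X\to QN$. If an inflation $X\to Y$ gives a pure triangle, then $u$ extends to $Y$. Hence $X\to Y$ is a pure monomorphism, which proves (1).

Finally, let $X\in\Pinj(\GF)$, and let $v\colon X\to C$ be an inflation with $C\in\FC$. Then $(u,v)\colon X\to QN\oplus C$ is a pure inflation, so it splits by the first part of the proof. Thus $X$ is a summand of $N$ in $\T$, proving (2).
\end{proof}

\subsection{A ring over which they differ}

Countable rings are left $\aleph_0$-coherent, so the cardinality in the next result is the least possible.

\begin{thm}\label{counterexample}
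There is a right coherent ring $R$ of cardinality $\aleph_1$ with the following properties. Some pure exact sequence of Gorenstein flat modules gives a triangle that is not pure. Some point of $\Zg(\T)$ is not a summand in $\T$ of any pure injective module.
\end{thm}

Throughout the construction $k=\mathbb{F}_2$, and unadorned tensor products are over $k$.

\begin{chunk}\label{boolean}
Let $V$ be the ring of locally constant $k$-valued functions on the ordinal space $[0,\omega_1]$, and let $B$ be the ideal of those vanishing at $\omega_1$. Then $V$ is a Boolean ring of cardinality $\aleph_1$, and $k=V/B$ is flat over $V$.

For a vector space $W$, the module $\Hom_V(B,B\otimes W)$ consists of the locally constant functions $[0,\omega_1)\to W$. By the pressing down lemma these are eventually constant, so this module is $V\otimes W$. Hence, naturally in $W$,
\begin{equation}\label{extformula}
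\Hom_V(k,B\otimes W)=0\quad\text{and}\quad\Ext^1_V(k,B\otimes W)\cong W.
\end{equation}

Let $\Lambda=\left(\begin{smallmatrix}k&0\\B&V\end{smallmatrix}\right)$, with diagonal idempotents $e_1,e_2$. A $\Lambda$-module is a pair $(W,N)$ together with a $V$-linear map $B\otimes W\to N$. The modules $X=(k,B)=\Lambda e_1$, $Y=(k,V)$ and $Z=(0,k)$ are flat. They form a pure exact sequence
\begin{equation}\label{sequence}
0\to X\to Y\to Z\to0,
\end{equation}
which does not split because $\Hom_V(k,V)=0$.

A finitely generated right ideal $I$ of $\Lambda$ has $Ie_2=fV$ for an idempotent $f$. It is then the direct sum of $f\Lambda$ and finitely many copies of $e_1\Lambda$. So $\Lambda$ is right semihereditary. As $|\Lambda|=\aleph_1$, its left global dimension is finite \cite{Oso}.
\end{chunk}

\begin{chunk}
Put $A=\Lambda[\varepsilon]/(\varepsilon^2)$. An $A$-module is a differential $\Lambda$-module, with homology $H=\ker\varepsilon/\mathrm{im}\,\varepsilon$. We give $\Lambda$-modules the zero differential.

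Consider the right ideals $Je_1\subseteq J=Be_2\Lambda$ of $\Lambda$, both of which are flat. Let $M=J\oplus Je_1$ be the cone of this inclusion, a right $A$-module. Then $M\otimes_\Lambda(W,N)$ is the cone of $B\otimes W\to BN$. Define
\[
R=\begin{pmatrix}A&0\\M&k\end{pmatrix}.
\]
Let $e$ be the idempotent corresponding to $A$, and put $j=Re\otimes_A-$. This functor is fully faithful.

The ring $R$ has cardinality $\aleph_1$, and it is right coherent. Indeed, a finitely generated right ideal is either a finitely generated $A$-submodule of $A\oplus M$, or the direct sum of such a module and $(1-e)R$. Since $A\oplus M$ embeds in $\Lambda^4$, these submodules are finitely presented over $\Lambda$. They are then finitely presented over $A$, and over $R$ because $A=eR$.
\end{chunk}

Let $\D$ be the derived category of differential $\Lambda$-modules. Its suspension is the identity. For $P$ projective over $\Lambda$, one has $\D(P,-)=H\Hom_\Lambda(P,-)$.

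\begin{lem}\label{realisation}
The functor $G\mapsto eG$ on $\GF$ induces a triangle equivalence between $\T$ and the full subcategory $\msf{U}\subseteq\D$ of those $P$ for which $M\otimes_\Lambda P$ is acyclic. If $P\in\msf{U}$ is flat over $\Lambda$, then $jP$ is Gorenstein flat.
\end{lem}

\begin{proof}
We first recall why $\D$ is the stable category of $A$; compare \cite{Wei}. For an $A$-module $P$ that is flat over $\Lambda$, let $F(P)$ be the complex with $A\otimes_\Lambda P$ in each degree and differential $\varepsilon\otimes1+1\otimes\varepsilon$. Its cokernels are $P$. For a right $A$-module $N$, the homology of $N\otimes_AF(P)$ is $H(N\otimes_\Lambda P)$ in each degree. Both $A$ and the injective right $A$-modules are contractible as differential modules, so $F(P)$ is $\msf{F}$-totally acyclic. It follows that $\Tor_1^A(M,P)=H(M\otimes_\Lambda P)$.

As $\Lambda$ has finite global dimension, the PGF $A$-modules are therefore exactly those that are projective over $\Lambda$. An acyclic $A$-module has finite projective dimension, since a high syzygy $K$ is acyclic with $\varepsilon K$ projective over $\Lambda$. Also $\Ext^1_A(\Lambda,-)=H$. So the trivial $A$-modules are the acyclic ones, and the stable category of $A$ is $\D$.

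For an injective right $R$-module $I$, the right $A$-module $Ie$ is injective, and $I\otimes_Rj(-)=Ie\otimes_A-$. Hence, for $P\in\msf{U}$ flat over $\Lambda$, the complex $jF(P)$ is $\msf{F}$-totally acyclic. So $jP$ is Gorenstein flat, and it is PGF if $P$ is projective over $\Lambda$.

Conversely, let $G$ be an $\msf{F}$-totally acyclic complex of projective $R$-modules. The map $j(eG)\to G$ is degreewise split injective, with cokernel $(R/Re)\otimes_RG$. The right module $R/Re\cong\Hom_k(R(1-e),k)$ is injective. So this cokernel is an acyclic complex of vector spaces, and it is contractible and splits off. Thus $eG$ and $M\otimes_AeG$ are acyclic. Every PGF $R$-module is therefore the sum of a projective module and some $jP$, with $P\in\msf{U}$ projective over $\Lambda$.

The functor $e(-)$ is exact and preserves flat modules. Both $j$ and $e(-)$ preserve projectives, and $j$ is fully faithful with $ej\cong\mathrm{id}$. The equivalence follows.
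\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
The modules $X$, $Y$ and $Z$ lie in $\msf{U}$. The sequence \eqref{sequence} is a direct limit of split sequences, so applying $j$ gives a pure exact sequence in $\GF$. Let $\phi\colon Z\to X$ be its connecting map in $\msf{U}$. We work in $\msf{U}$ and construct a pure injective object that detects $\phi$.

\emph{Morphisms.} We have $\D(X,P)=H(e_1P)$. Using a finite projective resolution of $Z$, we get $\D(Z,N)=\bigoplus_n\Ext^n_V(k,e_2N)$ for every $\Lambda$-module $N$. By \eqref{extformula}, for vector spaces $U$ and $W$,
\[
\D(X,X\otimes W)=W,\qquad\D(X,Z\otimes U)=0,\qquad\D(Z,Z\otimes U)=U,\qquad\D(Z,X\otimes W)=W\oplus\Psi(W).
\]
Here $\Psi(W)=\bigoplus_{n\ge2}\Ext^n_V(k,B\otimes W)$, and the last decomposition is natural in $W$. The map $\phi$ generates the summand $k$ of $\D(Z,X)$.

\emph{Objects.} Let $P\in\msf{U}$ and $W=\D(X,P)$. The cone of $X\otimes W\to P$ has acyclic first component, so it is isomorphic to some $(0,N)$. It lies in $\msf{U}$, so $BN$ is acyclic. Hence $N$ is quasi-isomorphic to $N/BN$, and so to a vector space $U$. We obtain a triangle
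\begin{equation}\label{objects}
Z\otimes U\xrightarrow{\delta}X\otimes W\to P\xrightarrow{c}Z\otimes U.
\end{equation}

\emph{The object $E$.} Put $U_0=\Psi(k)$, and complete the evaluation map to a triangle
\[
Z\otimes U_0\to X\xrightarrow{a}E\xrightarrow{b}Z\otimes U_0.
\]
Then $\D(X,E)=ka$ and $\D(Z,E)=\D(Z,X)/U_0=k\,a\phi$, with $a\phi\ne0$. In particular, $b$ annihilates every map from $Z$. The kernel of $\mathrm{End}(E)\to\mathrm{End}_k(\D(X,E))=k$ consists of the maps $\nu b$, so it has square zero. Hence $E$ is indecomposable.

\emph{$E$ is pure injective.} Take biorthogonal families $\lambda_i\colon E\to P$ and $\pi_i\colon P\to E$, with $P$ as in \eqref{objects}. Let $W_0$ be the image of the map $U\to W\oplus\Psi(W)\to W$ given by $\delta$. Every map $X\otimes W\to E$ has the form $a(X\otimes t)$ for a linear form $t$ on $W$. It extends to $P$ if and only if its composite with $\delta$ is zero, which means that $t(W_0)=0$.

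Put $w_i=\lambda_ia\in W$. The $\pi_i$ give linear forms $t_i$ with $t_i(W_0)=0$ and $t_i(w_l)=\delta_{il}$. So the $w_i$ are linearly independent modulo $W_0$. Choose $t$ with $t(W_0)=0$ and $t(w_i)=1$ for all $i$, and extend $a(X\otimes t)$ to $\sigma\colon P\to E$. Then $(\sigma\lambda_i-1)a=0$, so $\sigma\lambda_i=1+\nu_ib$ for some $\nu_i\colon Z\otimes U_0\to E$.

There are no non-zero maps from $X$ to sums of copies of $Z$. Hence there are unique maps $\lambda_i'$ and $\pi_i'$ between $Z\otimes U_0$ and $Z\otimes U$ with $\lambda_i'b=c\lambda_i$ and $\pi_i'c=b\pi_i$. By uniqueness they are biorthogonal. So the linear map $U_0^{(I)}\to U$ defined by the $\lambda_i'$ is injective, and it splits. We can therefore choose $\nu\colon Z\otimes U\to E$ with $\nu\lambda_i'=\nu_i$ for all $i$. Then $(\sigma-\nu c)\lambda_i=1$ for all $i$, as required.

\emph{Conclusion.} As $a\phi\ne0$, the map $a$ does not extend to $Y$. So the triangle of \eqref{sequence} is not pure. Suppose $E$ were a summand in $\T$ of a pure injective $R$-module $N$. By (T2), the composite $jX\to E\to N$ would be represented by a module map. This map would extend to $jY$, and so $a$ would extend as well, a contradiction.
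\end{proof}

\section{The case when Gorenstein flat modules are closed under products}\label{definable}

In this section we assume that $\GF$ is closed under products. It is then definable and $R$ is right coherent. Examples include Artin algebras, and commutative Noetherian rings with a dualising complex \cite[Theorem 5.7]{CFH}. For an Artin algebra, the reason is that $\msf{F}$-total acyclicity is tested by a finitely presented injective cogenerator.

\subsection{Compact generation}

The representability argument below is in the spirit of \cite{KrC}.

\begin{thm}\label{compact}
For every finitely presented right module $M$, the functor $\Tor_1^R(M,-)$ on $\GF$ is represented in $\T$ by a compact object, and these objects generate $\T$. In particular, all the spaces in Theorem \ref{main} are Ziegler spectra in the usual sense.
\end{thm}

\begin{proof}
The functor $H_M=\Tor^R_1(M,-)$ is half exact and kills flat modules, so it defines a homological functor on $\T$. It can be computed on any Gorenstein flat representative, because cotorsion envelopes have flat cokernels. By (T3) it preserves coproducts. It preserves products because $R$ is right coherent and $\gfc$ is closed under products. Together, the $H_M$ detect flatness. So it suffices to prove that each is representable.

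Let $\kappa\ge|R|+\aleph_0$. Any $Y\in\gfc$ is the directed union of its pure submodules $Y'$ of cardinality at most $\kappa$, and each subset of that cardinality lies in one of them. These submodules are Gorenstein flat, and the maps $H_M(Y')\to H_M(Y)$ are injective.

Thus every element of every $H_M(Y)$ is the image of an element in one of a fixed set of pairs $(Y',y')$ with $y'\in H_M(Y')$. Taking their product in $\T$, we get $X_0\in\gfc$ and $x\in H_M(X_0)$ such that $\T(X_0,-)\to H_M$ is surjective.

The kernel $K$ of this map also preserves products. Take $\kappa\ge|X_0|$. Any element of $K(Y)$ factors through some $Y'$ as above, and it comes from $K(Y')$ because $H_M(Y')\to H_M(Y)$ is injective. Repeating the argument for $K$, we obtain a map $g\colon X_0\to X_1$ and an exact sequence
\[
\T(X_1,-)\to\T(X_0,-)\to H_M\to0.
\]
Complete $g$ to a triangle $W\to X_0\to X_1\to\Sigma W$. Then $H_M$ is identified with the image of $\T(X_0,-)\to\T(W,-)$. Since $g$ kills $x$, this element lifts to $H_M(W)$, and a lift gives a retraction $\T(W,-)\to H_M$. Idempotents split in $\T$, so $H_M$ is representable. The last statement follows from \ref{classical}.
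\end{proof}

\begin{rem}
If $G$ is finitely presented and Gorenstein flat, then $\T(G,-)\cong\Tor_1^R(\mathrm{Tr}\,G,-)$ on $\gfc$, where $\mathrm{Tr}\,G$ is the Auslander transpose. So $G$ is always compact. Suppose every Gorenstein flat module is a direct limit of such modules. If $X\in\gfc$ receives only zero maps from them in $\T$, then every map from a finitely presented module to $X$ factors through a flat module, and so $X$ is flat. Hence these modules generate $\T$. This recovers the generators in \cite[Proposition 3.10]{Bird}.
\end{rem}

\subsection{How the two pieces are attached}

\begin{chunk}\label{functors}
We recall some facts about a definable category $\A$ from \cite{KrE} and \cite[Chapters 12 and 14]{Pre}. Let $\fun(\A)$ be the category of additive functors to abelian groups that preserve products and direct limits. It is abelian, with exactness computed pointwise. Its opposite is the category of finitely presented objects of the locally coherent category $\mc{P}$ of \ref{classical}, and $G(E)=\mc{P}(G,E)$ for $E\in\Pinj(\A)$.

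The sets $(G)=\{E\in\Zg(\A):G(E)\ne0\}$ form a basis of open sets. They induce a bijection between Serre subcategories of $\fun(\A)$ and open sets. In particular, $G=0$ if $(G)$ is empty. The functors in $\fun(\Fl)$ are those of the form $M\otimes_R-$ with $M$ finitely presented.

If $E\in(G)\cap(G')$, then $E\in(G'')$ for a common subquotient $G''$ of $G$ and $G'$. Indeed, $E$ is uniform in $\mc{P}$, so some non-zero map $t\to E$ from a finitely presented object factors through both $G$ and $G'$. Take for $G''$ the quotient of $t$ by the sum of the kernels of $t\to G$ and $t\to G'$.
\end{chunk}

\begin{chunk}
Let $\mc{M}$ be the class of finitely presented right modules $M$ such that every Gorenstein flat module $X$ is \emph{flat relative to $M$}. This means that $L\otimes_RX\to M\otimes_RX$ is injective for every finitely generated $L\subseteq M$. The class $\mc{M}$ is closed under finitely presented submodules and quotients.

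For any finitely presented right module $M$ and any $X\in\GF$, choose an inflation $X\to C$ with $C$ flat. Define
\[
\theta_M(X)=\mathrm{im}(M\otimes_RX\to M\otimes_RC).
\]
Let $I$ be an injective hull of $M$. Both $M\otimes_RC$ and $I\otimes_RX$ embed in $I\otimes_RC$, so $\theta_M(X)$ is also the image of $M\otimes_RX\to I\otimes_RX$. Hence it is independent of the inflation and functorial in $X$ and $M$. The first description shows that $\theta_M$ preserves products, and the second that it preserves direct limits. So $\theta_M\in\fun(\GF)$. It agrees with $M\otimes_R-$ on flat modules.
\end{chunk}

\begin{lem}\label{theta}
A finitely presented right module $M$ lies in $\mc{M}$ if and only if $\theta_L\to\theta_M\to\theta_{M/L}$ is exact for every finitely generated $L\subseteq M$.
\end{lem}

\begin{proof}
With $X'=C/X$, there are exact sequences $0\to\theta_N(X)\to N\otimes_RC\to N\otimes_RX'\to0$, natural in $N$. Apply this to $L\to M\to M/L$. As $C$ is flat, the homology of $\theta_L(X)\to\theta_M(X)\to\theta_{M/L}(X)$ is the kernel of $L\otimes_RX'\to M\otimes_RX'$. Every Gorenstein flat module occurs as some $X'$.
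\end{proof}

\begin{thm}\label{gluing}
Identify $\Zg(\T)$ with the open set of non-flat points of $\Zg(\GF)$.
\begin{enumerate}
\item A flat point $F$ lies outside the closure of $\Zg(\T)$ if and only if $M\otimes_RF\ne0$ for some $M\in\mc{M}$.
\item The space $\Zg(\GF)$ is the topological coproduct of its subspaces $\Zg(\T)$ and $\Zg(\Fl)$ if and only if $R$ has a finite filtration by finitely generated right ideals with all factors in $\mc{M}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M\in\mc{M}$. We show that $(\theta_M)$ contains only flat points, which proves one implication of (1). Let $G\subseteq\theta_M$ be a subobject in $\fun(\GF)$, and put $L=G(R)$, a finitely generated submodule of $M$. By naturality, $G$ contains the image of $\theta_L$. The composite $G\to\theta_{M/L}$ vanishes on $R$, and hence on flat modules. It vanishes everywhere, because $\theta_{M/L}$ takes inflations into flat modules to monomorphisms. By Lemma \ref{theta}, $G$ is the image of $\theta_L$.

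Thus subobjects of $\theta_M$ are determined by their values on $R$. So no non-zero subquotient of $\theta_M$ vanishes on $R$. A non-flat point lies in $(\Tor_1^R(N,-))$ for some finitely presented $N$, and this functor vanishes on $R$. By \ref{functors}, such a point cannot lie in $(\theta_M)$.

Conversely, suppose $F\in(G)\subseteq\Zg(\Fl)$ for some $G\in\fun(\GF)$. Any subquotient of $G$ that vanishes on flat modules vanishes at all points, and so is zero. Put $M=G(R)$. The natural map $\mu\colon M\otimes_R-\to G$ is invertible on flat modules. So $M$ is finitely presented, $M\otimes_RF\ne0$, and $\mu$ is surjective.

For an inflation $X\to C$ with $C$ flat, the kernel of $\mu_X$ maps to zero in $M\otimes_RC$. Hence $\theta_M$ is a quotient of $G$. The homology of $\theta_L\to\theta_M\to\theta_{M/L}$ is then a subquotient of $G$ that vanishes on flat modules, so it is zero. By Lemma \ref{theta}, $M\in\mc{M}$.

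For (2), the decomposition is a topological coproduct exactly when $\Zg(\Fl)$ is open. By (1), this means that the sets $(M\otimes_R-)$ with $M\in\mc{M}$ cover $\Zg(\Fl)$. By \ref{functors}, it is equivalent that $R$ lie in the Serre subcategory of finitely presented right modules generated by $\mc{M}$. As $\mc{M}$ is closed under subquotients, that subcategory consists of the modules with a finite filtration with factors in $\mc{M}$.
\end{proof}

\begin{cor}
For every Artin algebra $R$, the category $\stgf$ is compactly generated and there is a homeomorphism with the topological coproduct,
\[
\Zg(\GF)\simeq\Zg(\stgf)\textstyle\coprod\Zg(\Fl).
\]
\end{cor}

\begin{proof}
Simple modules lie in $\mc{M}$, so Theorem \ref{gluing} applies to a composition series.
\end{proof}

\section{Commutative Noetherian rings}\label{commutative}

Over a commutative Noetherian ring, the flat points are the completions $\widehat{R_{\mf{p}}}$ for $\mf{p}\in\mathrm{Spec}(R)$; see \cite[Theorem 5.3.28]{EJ}. Write $k(\mf{q})$ for the residue field at a prime $\mf{q}$, and put
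\[
\mc{S}(R)=\{\mf{q}\in\mathrm{Spec}(R):\Tor_1^R(k(\mf{q}),X)\ne0\text{ for some }X\in\GF\}.
\]

\begin{thm}\label{boundary}
Let $R$ be a commutative Noetherian ring such that $\GF$ is closed under products. Then $\widehat{R_{\mf{p}}}$ lies in the closure of $\Zg(\T)$ if and only if $\mf{p}\subsetneq\mf{q}$ for some $\mf{q}\in\mc{S}(R)$.
\end{thm}

\begin{proof}
For finitely generated $M$, one has $M\otimes_R\widehat{R_{\mf{p}}}\ne0$ if and only if $R/\mf{p}$ is a subquotient of $M$. By Theorem \ref{gluing}, we must show that $R/\mf{p}\in\mc{M}$ if and only if no prime in $\mc{S}(R)$ strictly contains $\mf{p}$.

Let $F$ range over the $\msf{F}$-totally acyclic complexes. The homology groups of the complexes $N\otimes_RF$ are exactly the groups $\Tor^R_1(N,X)$ with $X\in\GF$. So $M\in\mc{M}$ if and only if $H(M\otimes_RF)\to H(M/L\otimes_RF)$ is surjective for all $L$ and $F$. Equivalently, $H(L\otimes_RF)\to H(M\otimes_RF)$ is always injective.

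Suppose $R/\mf{p}\in\mc{M}$. Let $\mf{q}\supsetneq\mf{p}$ and $x\in\mf{q}\setminus\mf{p}$. Taking $L=x(R/\mf{p})$ shows that $x$ acts injectively on $H(R/\mf{p}\otimes_RF)$ for every $F$. This applies to the cone $F'$ of $x\colon F\to F$, on which $x$ is null-homotopic. So $R/\mf{p}\otimes_RF'$ is acyclic, and $x$ acts bijectively on $H(R/\mf{p}\otimes_RF)$. The quotient $H(R/\mf{q}\otimes_RF)$ is killed by $x$, so it is zero. Localising gives $\mf{q}\notin\mc{S}(R)$.

Conversely, suppose no prime in $\mc{S}(R)$ strictly contains $\mf{p}$. We claim that $R/\mf{q}\otimes_RF$ is acyclic for all $F$ and all $\mf{q}\supsetneq\mf{p}$. If not, choose a maximal counterexample $\mf{q}$. For $x\notin\mf{q}$, the module $R/(\mf{q},x)$ is filtered by modules $R/\mf{q}'$ with $\mf{q}'\supsetneq\mf{q}$. So $x$ acts bijectively on $H(R/\mf{q}\otimes_RF)$. This homology then equals $H(k(\mf{q})\otimes_RF)=0$, a contradiction.

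It follows that $N\otimes_RF$ is acyclic for every proper quotient $N$ of $R/\mf{p}$. Hence $R/\mf{p}\in\mc{M}$.
\end{proof}

\begin{cor}
Let $R$ be a commutative Noetherian ring whose localisations are Gorenstein. Then $\T$ is compactly generated, and the flat points in the closure of $\Zg(\T)$ are the $\widehat{R_{\mf{p}}}$ with $\mf{p}$ strictly contained in a singular prime. The decomposition of Theorem \ref{main} is a topological coproduct if and only if $R$ is a product of a regular ring and an Artinian ring, either of which may be zero.
\end{cor}

\begin{proof}
Injective modules are sums of modules of finite flat dimension. So every acyclic complex of flat modules is $\msf{F}$-totally acyclic, and $\GF$ is closed under products.

If $R_{\mf{q}}$ is regular, then $k(\mf{q})$ has finite flat dimension and $\mf{q}\notin\mc{S}(R)$. Otherwise, a high syzygy of $k(\mf{q})$ over $R_{\mf{q}}$ is a non-free maximal Cohen--Macaulay $R_{\mf{q}}$-module. It is Gorenstein flat over $R$, and it shows that $\mf{q}\in\mc{S}(R)$. So $\mc{S}(R)$ is the singular locus.

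By Theorem \ref{boundary}, we have a coproduct if and only if all singular primes are minimal. The singular locus is closed under specialisation, so they are then maximal as well. This is equivalent to the stated decomposition of $R$.
\end{proof}

\begin{ex}
The node $R=k[[x,y]]/(xy)$ satisfies the hypotheses of \cite[Theorem 3.13]{Bird}. The module $R/(x)=k[[y]]$ is a non-flat point. Its localisation $k((y))$ is a flat point and is a direct limit of copies of $k[[y]]$. So $k((y))$ lies in the closure of $k[[y]]$, and $\Zg(\T)$ is open but not closed in $\Zg(\GF)$.
\end{ex}

\end{document}
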